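\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HS}{\mathrm{HS}}

\title[Log--Sobolev inequalities on free groups]{Sharp logarithmic Sobolev
inequalities on free groups from an $L_3$ Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Xie and Zhang that the word-length
generator $A$ of a free group satisfies the logarithmic Sobolev inequality with
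optimal constant $2$. The Cauchy--Schwarz inequality, applied to a matrix
indexed by the two pieces of a cut word, gives
$\norm{y}_3^2\le\norm{y}_2^2+\norm{A^{1/2}y}_2^2$ for positive $y$. Taking
$y=\one+x$, with $x$ suitably scaled, turns the cubic majorant of Frank and
Ivanisvili into the desired inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Fix $n\in\{1,2,\ldots\}\cup\{\infty\}$. The left translations $\lambda_g$ on
the free group $\F_n$ generate a von Neumann algebra $\cM=\mathcal L(\F_n)$,
whose canonical trace we denote by $\tau$. If $|g|$ is the length of the reduced
word $g$, the formula
\[
 A\lambda_g=|g|\lambda_g
\]
defines the self-adjoint operator on $L_2(\cM,\tau)$ that generates the Poisson
semigroup $e^{-tA}$. For positive $x\in L_2(\cM,\tau)$, the entropy of $x^2$ is
\begin{equation}\label{eq:entropy}
 \Ent_\tau(x^2)=\tau(x^2\log x^2)-\norm{x}_2^2\log\norm{x}_2^2\in[0,+\infty],
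\end{equation}
where $0\log0=0$. Our purpose is to give a simpler proof of the sharp
logarithmic Sobolev inequality (LSI) for $A$.

\begin{theorem}\label{thm:LSI}
Every positive $x\in\Dom(A^{1/2})$ satisfies
\begin{equation}\label{eq:LSI}
 \Ent_\tau(x^2)\le2\norm{A^{1/2}x}_2^2,
\end{equation}
and $2$ cannot be replaced by a smaller number.
\end{theorem}

The case $n=1$ is due to Weissler~\cite{Wei80}. After partial results on the
equivalent hypercontractivity problem \cite{JPPPR15,JPPP17,RX16}, the theorem
was proved by Xie and Zhang~\cite{XZ26}. Yao gave two further proofs, by
variational comparison~\cite{Yao26a} and by semigroup
interpolation~\cite{Yao26b}. The proof of Xie and Zhang is the shortest of these
and the closest to ours. It decomposes the centered part of $x$ into shells of
fixed word length and proves a projection estimate for products of shells. It
then bounds the resulting sum of shell norms in two pieces, the second by means
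of a Hankel matrix. This third-moment bound is finally inserted into the cubic
majorant of Frank and Ivanisvili~\cite{FI26}, at a scale determined by the mean
and the energy of $x$.

We keep the cubic majorant and replace the other steps by a single
\textbf{Sobolev inequality}. Write $\cE(y)=\norm{A^{1/2}y}_2^2$. For positive
$y$, the inequality reads
\begin{equation}\label{eq:Sobolev}
 \tau(y^3)\le\bigl(\norm{y}_2^2+\cE(y)\bigr)^{3/2}.
\end{equation}
It holds because a word of length $\ell$ can be cut in $\ell+1$ places. The
right-hand side is therefore $\norm{H}_{\HS}^3$ for a matrix $H$ indexed by the
two pieces, and the left-hand side is at most $\Tr(H^3)$.

The usual passage from \eqref{eq:Sobolev} to an LSI, by Jensen's inequality,
gives the constant $3$. We obtain $2$ by a \textbf{translation}. Put
$y=\one+x$, and scale $x$ so that $\norm{y}_2^2+\cE(y)=4$. Since
$\cE(y)=\cE(x)$, the cubic majorant and \eqref{eq:Sobolev} give
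\[
 \Ent_\tau(x^2)\le\tfrac23\,\tau(y^3-3y^2+4)
 \le\tfrac23\bigl(8-3(4-\cE(x))+4\bigr)=2\cE(x).
\]
The argument uses no shell decomposition, projection estimate, centering or
splitting into cases. It also needs no Markov property of $e^{-tA}$, and it
covers the whole form domain in every rank.

Several ideas are borrowed. The cubic majorant comes from~\cite{FI26}, and its
use on free groups, at a scale depending on $x$, comes from~\cite{XZ26}. A trace
of the cube of a Hankel matrix, formed from shell norms, appears
in~\cite[Propositions~2.2 and~4.2]{XZ26}. Factoring words along their
cancellation goes back to Haagerup~\cite{Haa79}, and its symmetric form for
three words is familiar from work on rapid decay~\cite{CR05,Sap15}. For Sobolev
embeddings on free groups with unspecified constants, see~\cite{You18}. What we
add is the direct proof of \eqref{eq:Sobolev} and the translation argument.
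Remark~\ref{rem:comparison} explains how \eqref{eq:Sobolev} is related to the
third-moment bound of~\cite{XZ26}.

Section~\ref{sec:preliminaries} collects notation.
Section~\ref{sec:framework} shows that \eqref{eq:Sobolev} implies
\eqref{eq:LSI} in any tracial von Neumann algebra. In
Section~\ref{sec:free-group} we derive \eqref{eq:Sobolev} and
Theorem~\ref{thm:LSI} from a trilinear estimate, whose proof occupies
Section~\ref{sec:trilinear}.

\section{Preliminaries}\label{sec:preliminaries}

Until Section~\ref{sec:free-group}, $\cM$ may be any von Neumann algebra with a
faithful normal tracial state $\tau$.

\subsection*{Traces and spectral distributions}
The spaces $L_p=L_p(\cM,\tau)$ carry the norms
$\norm{x}_p=\tau(|x|^p)^{1/p}$, and $\langle x,y\rangle_2=\tau(x^*y)$ is the
inner product of $L_2$; see~\cite{PX03}. Each positive $x\in L_2$ has a spectral
distribution $\mu_x$. This is the probability measure on $[0,\infty)$ such that
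$\tau(f(x))=\int f\,\mathrm d\mu_x$ for all Borel functions $f$ that are bounded
below. In particular, scalar inequalities can be evaluated at $x$ under the
trace. The entropy is defined by \eqref{eq:entropy}, and it satisfies
$\Ent_\tau((sx)^2)=s^2\Ent_\tau(x^2)$ for $s>0$.

\subsection*{Quadratic forms}
Given a self-adjoint operator $A\ge0$ on $L_2$ with $A\one=0$, put
\[
 \cQ=\Dom(A^{1/2}),\qquad \cE(x)=\norm{A^{1/2}x}_2^2,\qquad
 \norm{x}_{\cQ}^2=\norm{x}_2^2+\cE(x),
\]
and let $\cQ_+$ be the set of positive elements of $\cQ$. Since
$A^{1/2}\one=0$, we have $\norm{\one}_{\cQ}=1$ and $\cE(\one+x)=\cE(x)$.

\section{A Sobolev criterion in tracial von Neumann algebras}
\label{sec:framework}

We begin with \cite[Lemma~1]{FI26}, rewritten in the variable $1+t$, and include
its short verification.

\begin{lemma}[Cubic majorant]\label{lem:majorant}
For $t\ge0$,
\begin{equation}\label{eq:majorant}
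 t^2\log t^2-t^2+1\le\tfrac23\bigl((1+t)^3-3(1+t)^2+4\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$, the right-hand side minus the left-hand side equals $t^2\psi(t)$,
where
\[
 \psi(t)=\frac{2t}3+1-\frac2t+\frac1{3t^2}-2\log t,\qquad
 \psi'(t)=\frac{2(t-1)^3}{3t^3}.
\]
Hence $\psi(t)\ge\psi(1)=0$. At $t=0$ the claim is $1\le4/3$.
\end{proof}

\begin{theorem}[From the Sobolev inequality to the LSI]\label{thm:criterion}
Let $A$ be as in Section~\ref{sec:preliminaries}. If
$\tau(y^3)\le\norm{y}_{\cQ}^3$ for all $y\in\cQ_+$, then
$\Ent_\tau(x^2)\le2\cE(x)$ for all $x\in\cQ_+$.
\end{theorem}

\begin{proof}
We may assume $x\ne0$. The continuous function $s\mapsto\norm{\one+sx}_{\cQ}$
equals $1$ at $s=0$ and tends to infinity, so it takes the value $2$ at some
$s>0$. By homogeneity we may replace $x$ by $sx$. Then $y=\one+x\in\cQ_+$ has
$\norm{y}_{\cQ}=2$, and so
\[
 \tau(y^3)\le8,\qquad \tau(y^2)=4-\cE(y)=4-\cE(x).
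\]
Using $a\log a\ge a-1$ with $a=\norm{x}_2^2$, and then \eqref{eq:majorant}, we
get
\begin{align*}
 \Ent_\tau(x^2)&\le\tau(x^2\log x^2-x^2+\one)\\
 &\le\tfrac23\bigl(\tau(y^3)-3\tau(y^2)+4\bigr)\\
 &\le\tfrac23\bigl(8-3(4-\cE(x))+4\bigr)=2\cE(x).\qedhere
\end{align*}
\end{proof}

\section{Free groups and reduction to a trilinear estimate}
\label{sec:free-group}

We return to $\cM=\mathcal L(\F_n)$ and the word-length generator. The
$\lambda_g$ form an orthonormal basis of $L_2$, and we call their finite linear
combinations Fourier polynomials. With $\widehat v(g)=\tau(\lambda_g^*v)$, the
space $\cQ$ consists of those $v\in L_2$ for which
\begin{equation}\label{eq:form-norm}
 \norm{v}_{\cQ}^2=\sum_{g\in\F_n}(1+|g|)\,|\widehat v(g)|^2
\end{equation}
is finite. The following estimate is proved in Section~\ref{sec:trilinear}.

\begin{lemma}[Trilinear estimate]\label{lem:trilinear}
If $u,w$ are Fourier polynomials and $v\in\cQ$, then
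\[
 |\tau(uvw)|\le\norm{u}_{\cQ}\norm{v}_{\cQ}\norm{w}_{\cQ}.
\]
\end{lemma}

For a positive Fourier polynomial $y$, the choice $u=v=w=y$ is already
\eqref{eq:Sobolev}. A truncation gives the general case.

\begin{lemma}[Sobolev inequality]\label{lem:Sobolev}
Every $y\in\cQ_+$ satisfies $\tau(y^3)\le\norm{y}_{\cQ}^3$.
\end{lemma}

\begin{proof}
Choose finite sets $B_j=B_j^{-1}$ increasing to $\F_n$, and put
$y_j=\sum_{g\in B_j}\widehat y(g)\lambda_g$. Then $y_j=y_j^*$,
$\norm{y_j}_{\cQ}\le\norm{y}_{\cQ}$, and $y_j\to y$ in $L_2$. For $m>0$, the
operator $z_m=\min\{y,m\}$ is bounded and $0\le z_m\le y$. Thus
Lemma~\ref{lem:trilinear} gives
\[
 \langle y_j,z_my_j\rangle_2=\tau(y_jz_my_j)\le\tau(y_jyy_j)
 \le\norm{y}_{\cQ}^3.
\]
As $j\to\infty$, the left-hand side tends to
$\langle y,z_my\rangle_2=\int t^2\min\{t,m\}\,\mathrm d\mu_y(t)$. Now let
$m\to\infty$ and use monotone convergence.
\end{proof}

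\begin{proof}[Proof of Theorem~\ref{thm:LSI}]
Lemma~\ref{lem:Sobolev} and Theorem~\ref{thm:criterion} give \eqref{eq:LSI}.

Optimality follows from the standard perturbation of $\one$. Let $s$ be a free
generator, $h=\lambda_s+\lambda_s^*$, and $x=\one+\varepsilon h$ with
$0<\varepsilon<1/2$. Then $x\ge0$, $\tau(h)=0$, $\tau(h^2)=2$, and
$\cE(x)=2\varepsilon^2$. The expansion $(1+t)^2\log(1+t)^2=2t+3t^2+O(t^3)$
gives $\tau(x^2\log x^2)=6\varepsilon^2+O(\varepsilon^3)$, while
$\norm{x}_2^2\log\norm{x}_2^2=2\varepsilon^2+O(\varepsilon^4)$. Hence
$\Ent_\tau(x^2)/\cE(x)\to2$ as $\varepsilon\to0$.
\end{proof}

\section{Cutting words and the trilinear estimate}\label{sec:trilinear}

Call a pair $(p,q)\in\F_n^2$ \emph{reduced} if no cancellation occurs in the
product $pq^{-1}$, that is, if $|pq^{-1}|=|p|+|q|$. Either word may be empty.

\begin{proof}[Proof of Lemma~\ref{lem:trilinear}]
To $v\in\cQ$ we attach the nonnegative matrix indexed by $\F_n\times\F_n$ with
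entries
\[
 H_v(p,q)=\begin{cases}
 |\widehat v(pq^{-1})|,&(p,q)\text{ reduced},\\
 0,&\text{otherwise}.
 \end{cases}
\]
The reduced pairs with $pq^{-1}=g$ correspond to the $|g|+1$ places at which the
reduced word $g$ can be cut. By \eqref{eq:form-norm},
\begin{equation}\label{eq:HS}
 \norm{H_v}_{\HS}^2=\sum_{p,q}H_v(p,q)^2=\norm{v}_{\cQ}^2.
\end{equation}

Suppose that $ghk=e$ in $\F_n$. Let $q$ be the longest initial segment of $h$
such that $g$ ends in $q^{-1}$. Then $g=pq^{-1}$ and $h=qr^{-1}$ with $(p,q)$
and $(q,r)$ reduced. By maximality of $q$, nothing cancels in $gh=pr^{-1}$, so
nothing cancels in its inverse $k=rp^{-1}$ either. Thus
\[
 (g,h,k)=(pq^{-1},\,qr^{-1},\,rp^{-1}),\qquad
 (p,q),\ (q,r),\ (r,p)\text{ all reduced}.
\]
Since $(p,q,r)$ determines $(g,h,k)$, different solutions of $ghk=e$ give
different triples $(p,q,r)$. Expanding the polynomials $u$ and $w$, we obtain
\begin{align*}
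 |\tau(uvw)|
 &=\Bigl|\sum_{ghk=e}\widehat u(g)\widehat v(h)\widehat w(k)\Bigr|\\
 &\le\sum_{p,q,r}H_u(p,q)H_v(q,r)H_w(r,p)\\
 &\le\norm{H_uH_v}_{\HS}\norm{H_w}_{\HS}
 \le\norm{H_u}_{\HS}\norm{H_v}_{\HS}\norm{H_w}_{\HS}.
\end{align*}
The last line is the Cauchy--Schwarz inequality, used first in $(p,r)$ and then
in $q$. Together with \eqref{eq:HS}, this proves the lemma.
\end{proof}

\begin{remark}[Comparison with the third-moment bound]\label{rem:comparison}
This remark is not needed for the proof. For a self-adjoint Fourier polynomial
$u$ with $\tau(u)=0$, put $S=\norm{u}_2$ and $R=(\cE(u)-S^2)^{1/2}$. The bound
in \cite[Proposition~2.2]{XZ26} is $|\tau(u^3)|\le3S^2R+R^3$.
Lemma~\ref{lem:trilinear}, with all three arguments equal to $c\one+u$, gives
\begin{equation}\label{eq:translates}
 c^3+3cS^2+\tau(u^3)\le(c^2+2S^2+R^2)^{3/2},\qquad c\in\mathbb R.
\end{equation}
Taking $c=S^2/R$, or $c\to\infty$ if $R=0$, recovers that bound after also
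replacing $u$ by $-u$. Conversely, that bound implies \eqref{eq:translates},
since $\Tr(B^3)\le\norm{B}_{\HS}^3$ for
$B=\bigl(\begin{smallmatrix}c&S\\S&R\end{smallmatrix}\bigr)$. The two estimates
thus carry the same information. The simplification comes from keeping the
constant term inside the matrix, which lets one both prove and apply the
estimate without decomposing $x$.
\end{remark}

\end{document}
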